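\documentclass[english,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Iterated Space-Time Codes\\ of Optimal Decoding Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct a full-rate iterated space-time code for $2n$ transmit and $n$ receive antennas which has non-vanishing determinant (NVD) and is maximum likelihood decodable in $O(|S|^{4n^2-4n})$ operations, where $S$ is the real alphabet. This gives $O(|S|^8)$ on the $4\times2$ channel and $O(|S|^{24})$ on the $6\times 3$ channel. We prove that these exponents are optimal for junction tree decoders, a class which contains all conditional group decoders. More generally, for $N$ even and $4N\le\kappa\le 2N^2$, the least exponent of an $N\times N$ code of rank $\kappa$ is $\kappa-2N$ for junction tree decoding and $\kappa-3N/2$ for conditional decoding, both among NVD codes and among codes from division algebras. For codes from division algebras we also find both optimal exponents when $N$ is odd.
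\end{abstract}

\begin{IEEEkeywords}
Cyclic Algebras, Division Algebras, Fast Decodability, Junction Trees, Non-Vanishing Determinant, Space-Time Coding.
\end{IEEEkeywords}

\section{Introduction}

A multiple antenna link with a small receiver calls for space-time codes that combine high rate, full diversity and an affordable maximum likelihood (ML) decoder. Division algebras supply the first two, and often the non-vanishing determinant (NVD) property as well. The search for codes which also have the third, known as fast decodable codes, began with \cite{BHV}.

Markin and Oggier \cite{MO} approached this problem for $2n$ transmit and $n$ receive antennas. From a cyclic division algebra $\Dc$ of degree $n$, an automorphism $\tau$ and an element $\theta\in\Dc$, they form the \emph{iterated} codewords
\begin{equation}\label{eq:alpha}
\alpha_\theta(x,y)=\begin{bmatrix}x&\theta\tau(y)\\ y&\tau(x)\end{bmatrix},\qquad x,y\in\Dc .
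\end{equation}
They characterize full diversity and show that orthogonality relations pass from $\Dc$ to the new code. Over a real alphabet $S$ they reach complexity $O(|S|^{10})$ for $n=2$ and, giving up full diversity, $O(|S|^{30})$ for $n=3$. They also ask for a bound on the best complexity available to codes from division algebras. Their construction was generalized in \cite{SR2,PS}.

For $N\times N$ NVD codes carrying $\kappa\ge 4N$ real symbols, with $N$ even, the lowest exponent we know of in the literature is $\kappa-3N/2$. It is reached by codes of Vehkalahti, Hollanti and Oggier \cite{VHO}; see also \cite{LO} and \cite[Table I]{SR2}. When $S$ is a PAM alphabet, rounding one symbol lowers it by one. The generalized Silver codes \cite{SR3} have the same exponent. Lower exponents occur for large $N$ among the fully diverse codes of \cite{NR2}, whose NVD property was left open there. All these codes are decoded conditionally. A wider class of decoders, based on junction trees \cite{AM}, was introduced to space-time coding by Natarajan and Rajan \cite{NR}.

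The known lower bounds are much smaller. Berhuy, Markin and Sethuraman \cite{BMS} proved that the conditional exponent is at least $N^2+1$ when $\kappa=2N^2$, and at least $\kappa/4$ for codes from division algebras.

\subsection{System Model and Fast Decodability}

The receiver knows the channel matrix $H\in M_{n_r\times N}(\C)$ and observes $Y=HX+W$, where $W$ is white Gaussian noise. A \emph{code of size $N$ and rank $\kappa$} is given by a set $\Bc=\{B_1,\dots,B_\kappa\}$ of $\R$-linearly independent matrices in $M_N(\C)$. Its codewords are $X=\sum g_jB_j$, with all $g_j$ in a finite set $S\subset\Z$. For $n_r\le N$ it is \emph{full-rate} if $\kappa=2Nn_r$.

\begin{defi}\label{def:class}
A code has \emph{NVD} if $|\det\sum g_jB_j|$ is bounded away from $0$ for nonzero $(g_j)\in\Z^\kappa$. It \emph{comes from a division algebra} if the $B_j$ are invertible and all $B_jB_k^{-1}$ lie in a finite dimensional division $F$-subalgebra of $M_N(\C)$ whose elements have their traces in $F$, for some subfield $F$ of $\C$.
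\end{defi}

The second class contains the usual codes from cyclic and crossed product division algebras and their multiblock versions. It is stable under multiplication by fixed invertible matrices on either side. The first class is defined without any algebraic structure.

We call $A$ and $B$ \emph{orthogonal}, and write $A\perp B$, if $AB^*+BA^*=0$. Two sets are orthogonal if each element of one is orthogonal to each element of the other. The ML metric $d(X)=\|Y-HX\|_F^2$ is a quadratic polynomial in the $g_j$. For $j\neq k$, the coefficient of $g_jg_k$ is the trace of $H(B_jB_k^*+B_kB_j^*)H^*$, which vanishes for all $H$ exactly when $B_j\perp B_k$. There are two ways to use these missing terms.

\begin{defi}
For $\Gamma\subseteq\Bc$, let $c(\Gamma)$ be the minimum of $|\Gamma|$ and of the numbers $|\Gamma^C|+\max_j c(\Gamma_j)$, over all partitions of $\Gamma$ into a possibly empty set $\Gamma^C$ and $g\ge2$ nonempty, pairwise orthogonal groups $\Gamma_1,\dots,\Gamma_g$. The \emph{conditional exponent} of the code is $c=c(\Bc)$.
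\end{defi}

This covers group decoding, conditional group decoding and their nested forms.

\begin{defi}
A \emph{junction tree} is a finite tree whose nodes $t$ carry subsets $\Omega_t\subseteq\Bc$, called bags, such that
\begin{enumerate}
\item the bags containing a given matrix form a nonempty subtree, and
\item any two matrices that are not orthogonal share a bag.
\end{enumerate}
The \emph{junction tree exponent} $w$ is the least possible value of $\max_t|\Omega_t|$.
\end{defi}

Minimizing $d(X)$ from the leaves inwards gives the exact ML codeword in $O(|S|^w)$ operations \cite{AM,NR}. We have $w\le c$, as one sees by adding $\Gamma^C$ to all bags of junction trees for the $\Gamma_j$ and joining these trees. Optimality in this paper always refers to $c$ and $w$. We make no claim about algorithms that use special properties of $S$.

\subsection{Contribution and Organization}

Let $4N\le\kappa\le2N^2$, a range which contains all full-rate codes with $2\le n_r\le N$. Let $p$ be the least prime factor of $N$. We prove that the least exponents among codes from division algebras are as follows.
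\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & c & w\\ \hline
N\text{ even} & \kappa-3N/2 & \kappa-2N\\
N\text{ odd} & \kappa-N & \kappa-N-N/p
\end{array}
\end{equation}
\begin{enumerate}
\item A single NVD code attains both values in its row, and for even $N$ it is an iterated code. The values of $w$ are the new part. On the $4\times2$, $6\times2$, $8\times2$ and $12\times2$ channels we obtain the exponents $8,12,16,24$ for every alphabet. The best exponents in \cite[Table I]{SR2}, which use rounding, are $9,14,19,29$.
\item No code from a division algebra does better. This answers the question of \cite{MO} and sharpens the bound $\kappa/4$ of \cite{BMS} to the exact value.
\item No NVD code does better, however it is built, with one possible exception: for $N$ odd we only prove $w\ge\kappa-3N/2$ in this generality.
\end{enumerate}
Section \ref{sec:con} gives the construction. Section \ref{sec:orth} bounds the sizes of orthogonal groups, and Section \ref{sec:opt} deduces optimality. Examples follow in Section \ref{sec:ex}.

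\section{The Code Construction}\label{sec:con}

\subsection{Eight Groups and Their Decoder}

The exponent $\kappa-3N/2$ comes from four orthogonal groups of Alamouti type. We add their imaginary multiples. The eight groups are not pairwise orthogonal, but a junction tree can use all of them.

\begin{lemma}\label{lem:eight}
Let $E_1,\dots,E_4$ be pairwise orthogonal matrices. Let $\Lambda_1,\dots,\Lambda_n$ be Hermitian matrices that commute with each other and with every $E_a$, and let $\omega\ne0$ be a purely imaginary number. Put
\[
\Gamma_a=\{\Lambda_1E_a,\dots,\Lambda_nE_a\},\qquad \Gamma'_a=\omega\Gamma_a,\qquad a=1,\dots,4 .
\]
If these are $8n$ distinct elements of $\Bc$, then $c\le\kappa-3n$ and $w\le\kappa-4n$.
\end{lemma}

\begin{IEEEproof}
Being Hermitian, the $\Lambda_j$ also commute with the $E_a^*$. Let $A=\Lambda_jE_a$. For $B=\Lambda_kE_b$ with $b\ne a$, and for $B=\omega\Lambda_kE_a$, the matrix $AB^*+BA^*$ equals respectively
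\[
\Lambda_j\Lambda_k(E_aE_b^*+E_bE_a^*)=0\quad\text{and}\quad(\bar\omega+\omega)\Lambda_j\Lambda_kE_aE_a^*=0 .
\]
Hence $\Gamma_a\perp\Gamma_b$ for $b\neq a$, which gives the bound on $c$, and $\Gamma_a\perp\Gamma_a'$.

Let $\Gamma^C$ consist of the remaining basis matrices. Take a star with central bag $\Omega_0=\Gamma^C\cup\Gamma_1'\cup\dots\cup\Gamma_4'$ and four leaves $\Omega_a=(\Omega_0\setminus\Gamma_a')\cup\Gamma_a$. Since $\Gamma_a$ is orthogonal to everything outside $\Omega_a$, this is a junction tree. All its bags have size $\kappa-4n$.
\end{IEEEproof}

Explicitly, let $x_a,y_a\in S^n$ be the symbols of $\Gamma_a,\Gamma_a'$. Once the symbols of $\Gamma^C$ are fixed,
\[
d(X)=d_0(y_1,y_2,y_3,y_4)+\sum_{a=1}^4d_a\big(x_a,(y_b)_{b\ne a}\big).
\]
The decoder tabulates each $\min_{x_a}d_a$ as a function of $(y_b)_{b\neq a}$, and then searches over $(y_1,\dots,y_4)$. Both steps take $O(|S|^{4n})$ operations. The four tables have $|S|^{3n}$ entries each.

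\subsection{The Algebra}

The algebras we need are of a standard kind; compare \cite{VHO} for even $N$. The choice of $\gamma$ for odd $N$ is that of \cite{ESK}.

By Dirichlet's theorem, choose a prime $\ell\equiv1\pmod N$, with $\ell\equiv N+1\pmod{2N}$ if $N$ is even. Let $L$ be the subfield of $\Q(\zeta_\ell)$ of degree $N$, and let $\tau$ generate its Galois group. If $N$ is odd, $L$ is totally real. If $N=2n$, then $(\ell-1)/N$ is odd, so complex conjugation acts on $L$ as $\tau^n$.

Choose also a prime $q\equiv1\pmod4$ which is a primitive root modulo $\ell$, and write $q=\pi\bar\pi$ in $\Z[i]$. Let $K=L(i)$, with $\tau(i)=i$. Define
\[
\Ac=(K/\Q(i),\tau,\gamma)=\bigoplus_{j=0}^{N-1}f^jK,\qquad f^N=\gamma,\quad xf=f\tau(x)\ \ (x\in K),
\]
where $\gamma=-q$ for even $N$ and $\gamma=\pi/\bar\pi$ for odd $N$.

Let $\epsilon_0,\dots,\epsilon_{N-1}$ be the standard basis of $\C^N$. The left regular representation sends $x\in K$ to $\diag(x,\tau(x),\dots,\tau^{N-1}(x))$. It sends $f$ to the matrix with $\epsilon_j\mapsto\epsilon_{j+1}$ for $j<N-1$ and $\epsilon_{N-1}\mapsto\gamma\epsilon_0$. Let $\lambda$ be its conjugate by $\diag(|\gamma|^{j/N})_{0\le j<N}$. This leaves the image of $K$ unchanged, and
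\begin{equation}\label{eq:Pi}
\lambda(f)=|\gamma|^{1/N}\Pi,\qquad \Pi\text{ unitary},\qquad \Pi^N=(\gamma/|\gamma|)I .
\end{equation}

\begin{lemma}\label{lem:nvd}
The algebra $\Ac$ is division. The image under $\lambda$ of any $\Q$-linearly independent subset of $\Ac$ is the basis of an NVD code.
\end{lemma}

\begin{IEEEproof}
The prime $q$ is inert in $L$ and $\Z[i]/(\pi)$ has $q$ elements, so $\pi$ is inert in $K$. Every norm from $K$ therefore has $\pi$-adic valuation divisible by $N$. As $\gamma$ has valuation $1$, no $\gamma^j$ with $0<j<N$ is a norm. By Wedderburn's criterion \cite[Ch.~15]{Pierce}, this makes $\Ac$ division.

Since $\lambda$ induces $\Ac\otimes_\Q\R\cong M_N(\C)$, independence over $\Q$ gives independence over $\R$. Let $D$ be a positive integer such that all entries of all $DB_j$ are algebraic integers. For a nonzero integer combination $X$ of the $B_j$, the reduced norm $\det X$ is a nonzero element of $\Q(i)$, and $D^N\det X\in\Z[i]$. Hence $|\det X|\ge D^{-N}$.
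\end{IEEEproof}

\begin{remark}\label{rem:iter}
For $N=2n$ these are iterated codes. Put $e=f^2$ and $\sigma=\tau^2$. Then $\Dc=\bigoplus_{j<n}e^jK=(K/K^{\sigma},\sigma,\gamma)$ is a cyclic division algebra of degree $n$. The automorphism $\tau$ commutes with $\sigma$ and fixes $\gamma$, as \cite{MO} requires. We have $\Ac=\Dc\oplus f\Dc$ and $(x+fy)f=e\tau(y)+f\tau(x)$. Thus, up to a permutation of coordinates and the diagonal scaling above, $\lambda(x+fy)$ is the matrix (\ref{eq:alpha}) with $\theta=e$.
\end{remark}

\subsection{The Codes}

\begin{theorem}\label{thm:con}
Let $N\ge2$ and $4N\le\kappa\le2N^2$. Then $\lambda(\Ac)$ contains an NVD code of rank $\kappa$ whose exponents $c$ and $w$ are at most the values in (\ref{eq:table}). If $\kappa=2Nn_r$, it can be chosen so that $HB_1,\dots,HB_\kappa$ are $\R$-linearly independent for almost all $H\in M_{n_r\times N}(\C)$.
\end{theorem}

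\begin{IEEEproof}
We give a $\Q$-independent set of at most $4N$ matrices in $\lambda(\Ac)$, the \emph{core}, and complete it to $\kappa$ independent ones. Lemma \ref{lem:nvd} then gives NVD.

\noindent{\bf Case 1: $N=2n$.} Let $\nu_1,\dots,\nu_n$ be a $\Q$-basis of $L\cap\R$, and let $\delta\in L$ be nonzero and purely imaginary. Set $\omega=i$, $\Lambda_j=\lambda(\nu_j)$ and
\[
E_1=I,\qquad E_2=\lambda(\delta),\qquad E_3=\lambda(f^n),\qquad E_4=E_2E_3 .
\]
As $L/\Q$ is abelian, the $\Lambda_j$ are real diagonal matrices and $E_2$ is skew-Hermitian. By (\ref{eq:Pi}), $(\Pi^n)^*=\Pi^{-n}=-\Pi^n$, so $E_3$ is skew-Hermitian. For $x\in L$ we have $xf^n=f^n\bar x$, so $E_3$ commutes with the $\Lambda_j$ and anticommutes with $E_2$. Consequently $E_2,E_3,E_4$ are skew-Hermitian and anticommute pairwise, and $E_1,\dots,E_4$ are pairwise orthogonal. The $8n$ matrices of Lemma \ref{lem:eight} form a $\Q$-basis of $\lambda(K\oplus f^nK)$. We take them as the core, and that lemma gives both bounds.

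\noindent{\bf Case 2: $N$ odd.} Put $b=N/p$, and let $L_0\subset L$ be the fixed field of $\tau^b$, which has degree $b$. By (\ref{eq:Pi}), $T=\lambda(f^b+f^{-b})$ is Hermitian. It commutes with $\lambda(L_0)$. It is nonzero and has zero diagonal, because $0,b,-b$ are distinct modulo $N$.

Let $\Gamma_1$ be a $\Q$-basis of $\lambda(L_0)$, let $\Gamma_2$ complete it to a basis of $\lambda(L)$, and let $\Gamma_3=\Gamma_1T$. These sets consist of Hermitian matrices and have sizes $b$, $N-b$ and $b$. Together with the sets $\Gamma_j'=i\Gamma_j$ they form a core of size $2(N+b)$.

For Hermitian $A$ and $B$, the relation $A\perp iB$ means $AB=BA$. So $\Gamma_j\perp\Gamma_k'$ whenever $j+k\le4$. The groups $\Gamma_1\cup\Gamma_2$ and $\Gamma_1'\cup\Gamma_2'$ give $c\le\kappa-N$. The path
\[
\Gamma_1\cup\Gamma_2\cup\Gamma_3,\qquad\Gamma_2\cup\Gamma_3\cup\Gamma_3',\qquad\Gamma_3\cup\Gamma_2'\cup\Gamma_3',\qquad\Gamma_1'\cup\Gamma_2'\cup\Gamma_3'
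\]
becomes a junction tree when the matrices outside the core are added to every bag. Each bag omits $N+b$ matrices, so $w\le\kappa-N-b$.

Finally let $\kappa=2Nn_r$, so that $2\le n_r\le N$. For each $j$, column $j$ of every core matrix lies in one complex plane. This plane is spanned by $\epsilon_j$ and $E_3\epsilon_j$ in Case 1, and by $\epsilon_j$ and $T\epsilon_j$ in Case 2. Choose $H_0$ of rank $n_r$ and injective on each of these planes. Then $X\mapsto H_0X$ is injective on the real span of the core. It also maps the real span $M_N(\C)$ of $\lambda(\Ac)$ onto $M_{n_r\times N}(\C)$. We can therefore complete the core so that the $H_0B_j$ form a real basis of the latter space. The determinant of the system $(HB_j)$ is then a nonzero polynomial in the real coordinates of $H$.
\end{IEEEproof}

\section{Bounds on Orthogonal Groups}\label{sec:orth}

In this section and the next, the code has NVD or comes from a division algebra. In particular its basis matrices are invertible. A \emph{group} is a nonempty subset of $\Bc$.

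\subsection{The Algebra of a Group}

For a group $\Gamma$, let $\Rc(\Gamma)\subseteq M_N(\C)$ be the $\C$-algebra generated by the quotients $XZ^{-1}$ with $X,Z\in\Gamma$. One fixed $Z$ suffices, since the inverse of a matrix is a polynomial in that matrix. A \emph{constituent} of $\Gamma$ is a composition factor of the $\Rc(\Gamma)$-module $\C^N$. Its \emph{multiplicity} is the number of times it occurs in a composition series.

Parts 2) and 3) of the next lemma are well known; see \cite{BMS}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\Gamma\perp\Delta$, then $\Rc(\Gamma)$ and $\Rc(\Delta)$ commute elementwise.
\item If $X,Z\in\Bc$ are orthogonal, then $Z^{-1}X$ is skew-Hermitian.
\item If $X,Y,Z\in\Bc$ are pairwise orthogonal, then $XZ^{-1}$ and $YZ^{-1}$ anticommute, and $N$ is even.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) For $X,Z\in\Gamma$ and $Y\in\Delta$ we have $X=-YX^*(Y^*)^{-1}$, and likewise for $Z$. Hence $Y^{-1}(XZ^{-1})Y=X^*(Z^*)^{-1}$. This does not depend on $Y$, so $XZ^{-1}$ commutes with $Y'Y^{-1}$ for all $Y,Y'\in\Delta$.

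2) Left multiplication preserves orthogonality, so $Z^{-1}X\perp I$.

3) The matrices $Z^{-1}X$ and $Z^{-1}Y$ are skew-Hermitian and orthogonal, so they anticommute. So do their conjugates by $Z$. Taking determinants gives $(-1)^N=1$.
\end{IEEEproof}

Let $\Gamma_1,\dots,\Gamma_g$ be pairwise orthogonal groups. By part 1), $\C^N$ is a module over $\Rc(\Gamma_1)\otimes\dots\otimes\Rc(\Gamma_g)$. Since $\C$ is algebraically closed, each composition factor has the form $U_1\otimes\dots\otimes U_g$ with every $U_j$ simple. We call it a \emph{joint constituent}. Here $U_j$ is a constituent of $\Gamma_j$ of multiplicity at least $\prod_{k\ne j}\dim U_k$. Every constituent of $\Gamma_j$ appears in some joint constituent.

\begin{lemma}\label{lem:div}
Let $\Gamma$ be a group in a code from a division algebra. Then $\Rc(\Gamma)\cong M_u(\C)^h$ for some $u$ and $h$, and its $h$ simple modules are constituents of the same multiplicity $m$. In particular $N=hum$.
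\end{lemma}

\begin{IEEEproof}
The quotients of elements of $\Gamma$ generate a division $F$-algebra $\Ac_0$. Let $F(z)$ be its center and $u$ its degree. Let $\mu$, of degree $h$, be the minimal polynomial of $z$ over $F$. The algebra $\Ac_0\otimes_F\C\cong M_u(\C)^h$ maps onto $\Rc(\Gamma)$. Its factors correspond to the roots of $\mu$, and each acts on the corresponding eigenspace of $z$. All powers of $z$ have their traces in $F$, so the characteristic polynomial of $z$ has coefficients in $F$. It is therefore a power of the irreducible polynomial $\mu$. Hence all $h$ eigenspaces have dimension $N/h$.
\end{IEEEproof}

\subsection{The Size of a Group}

Orthogonality confines the action of a group on a constituent to a small real vector space. If the group is too large, some lattice point nearly vanishes on that constituent and has small determinant. Pigeonhole arguments with a similar aim are used for multiple access codes in \cite{ELLV}.

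\begin{lemma}\label{lem:key}
Let $\Gamma$ be a group, and let $Y,Z\in\Bc$ with $Y\perp\Gamma\cup\{Z\}$. Let $U$ be a constituent of $\Gamma\cup\{Z\}$, of dimension $u$ and multiplicity $m$.
\begin{enumerate}
\item If $Z\in\Gamma$, then $|\Gamma|\le Nu/m$.
\item If $Z\perp\Gamma$, then $|\Gamma|\le Nu/(2m)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Put $k=|\Gamma|$ and $\Rc=\Rc(\Gamma\cup\{Z\})$. Let $\Ec$ be the real span of the matrices $XZ^{-1}$ with $X\in\Gamma$. It has dimension $k$ and generates $\Rc$.

\noindent{\bf Step 1: an involution of $\Rc$.}
In case 1), the matrix $J=iZY^*$ is Hermitian, and so is $(XZ^{-1})J=iXY^*$ for $X\in\Gamma$. Hence $\iota(a)=Ja^*J^{-1}$ fixes $\Ec$ pointwise. It restricts to a conjugate-linear anti-automorphism of $\Rc$ with $\iota^2=1$. For a matrix representation $\rho$ of $\Rc$, define $\rho^\iota(a)=\rho(\iota(a))^*$.

In case 2), let $\iota$ be conjugation by $YZ^{-1}$. By Lemma \ref{lem:basic} it acts as $-1$ on $\Ec$, so it restricts to an automorphism of $\Rc$ with $\iota^2=1$. Define $\rho^\iota(a)=\rho(\iota(a))$.

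In both cases $\rho\mapsto\rho^\iota$ is an involution which takes composition factors to composition factors. It takes the representation $\C^N$ to an equivalent one; in case 1) this is $a\mapsto J^{-1}aJ$. Thus $U^\iota$ is also a constituent of dimension $u$ and multiplicity $m$.

\noindent{\bf Step 2: the image of $\Ec$.}
If the code comes from a division algebra, let $\Uc$ be the set of isomorphism classes of all constituents. Otherwise let $\Uc$ consist of the classes of $U$ and $U^\iota$. Put $h=|\Uc|$. By Lemma \ref{lem:div} and Step 1, $\Uc$ is stable under $\iota$, and all its members have dimension $u$ and multiplicity $m$. The action on them gives a surjection
\[
\varphi:\Rc\to\bar\Rc=M_u(\C)^h .
\]
Its kernel is stable under $\iota$, so $\iota$ acts on $\bar\Rc$. Let $r=\dim_\R\varphi(\Ec)$. Since $\Ec$ contains units of $\Rc$, we have $r\ge1$.

In case 1), $\varphi(\Ec)$ lies in the fixed space of a conjugate-linear involution of $\bar\Rc$. Therefore $r\le hu^2$.

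In case 2), $\varphi(\Ec)$ lies in the $(-1)$-eigenspace of $\iota$. Multiplication by a unit in $\varphi(\Ec)$ exchanges the two eigenspaces, so each has complex dimension $hu^2/2$. By Lemma \ref{lem:basic}, every element of $\Ec$ is similar to a skew-Hermitian matrix. Hence every element of $\varphi(\Ec)$ is diagonalizable with purely imaginary eigenvalues, and $\varphi(\Ec)\cap i\varphi(\Ec)=0$. Therefore $r\le hu^2/2$.

Put $M=hum\le N$. Both claims now follow from
\begin{equation}\label{eq:ss}
kM\le Nr .
\end{equation}

\noindent{\bf Step 3: proof of (\ref{eq:ss}).}
This is clear if $r=k$. By Lemma \ref{lem:div}, that is always so for a code from a division algebra. Suppose then that the code has NVD and $r<k$.

In a basis adapted to a composition series of $\C^N$, every $a\in\Rc$ is block triangular. The diagonal blocks belonging to $\Uc$ have total size $M$ and depend linearly on $\varphi(a)$. So there is a constant $C$ with
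\[
|\det a|\le C\,\|\varphi(a)\|^{M}\|a\|^{N-M}\qquad\text{for all }a\in\Ec .
\]
Write $\Ec=\Ec'\oplus\Ec''$, where $\Ec''=\Ec\cap\ker\varphi$ and $\dim\Ec'=r$. For $t\ge1$ consider the symmetric convex body
\[
\{a'+a''\ :\ a'\in\Ec',\ a''\in\Ec'',\ \|a'\|\le t^{-(k-r)/r},\ \|a''\|\le C_1t\}.
\]
Its volume does not depend on $t$, and it tends to infinity with $C_1$. Fix $C_1$ large. By Minkowski's convex body theorem, for every $t$ the body contains a nonzero point $a$ of the lattice $\sum_{X\in\Gamma}\Z XZ^{-1}$. This point satisfies
\[
|\det a|=O\big(t^{-M(k-r)/r+N-M}\big)=O\big(t^{N-Mk/r}\big).
\]
By NVD, $|\det(aZ)|$ is bounded away from $0$. Letting $t\to\infty$ gives $N\ge Mk/r$.
\end{IEEEproof}

In particular, if $U\otimes V$ is a joint constituent of two orthogonal groups $\Gamma$ and $\Delta$, then
\begin{equation}\label{eq:ratio}
|\Gamma|\le N\,\frac{\dim U}{\dim V},\qquad|\Delta|\le N\,\frac{\dim V}{\dim U}.
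\end{equation}

\begin{corollary}\label{cor:ineq}
\begin{enumerate}
\item Two orthogonal groups satisfy $|\Gamma_1||\Gamma_2|\le N^2$.
\item Three pairwise orthogonal groups satisfy $|\Gamma_1||\Gamma_2|\le N^2/2$.
\item Among three pairwise orthogonal groups, one has size at most $N/2$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
1) Multiply the inequalities (\ref{eq:ratio}).

2) Pick $Z\in\Gamma_3$ and a joint constituent $U\otimes V$ of $\Gamma_1$ and $\Gamma_2\cup\{Z\}$, with dimensions $u$ and $v$. By (\ref{eq:ratio}), $|\Gamma_1|\le Nu/v$. The multiplicity of $V$ is at least $u$. So part 2) of Lemma \ref{lem:key}, with $Y\in\Gamma_1$, gives $|\Gamma_2|\le Nv/(2u)$.

3) Suppose that all three sizes exceed $N/2$. By part 1) of Lemma \ref{lem:key}, every constituent of every $\Gamma_j$ has multiplicity less than twice its dimension. Let $u\le u'\le u''$ be the three dimensions in any joint constituent. Then $u'u''<2u$, which forces $u=u'=u''=1$. So all constituents have dimension $1$, and hence multiplicity $1$.

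Thus each $\Rc(\Gamma_j)$ can be put in triangular form with $N$ distinct linear functionals on the diagonal. It therefore contains a matrix $T_j$ with $N$ distinct eigenvalues. Since $T_1$ and $T_2$ commute, they are diagonal in a common basis.

Pick $X\in\Gamma_1$, $Y\in\Gamma_2$ and $Z\in\Gamma_3$. By part 1) of Lemma \ref{lem:basic}, $YZ^{-1}\in\Rc(\Gamma_2\cup\Gamma_3)$ commutes with $T_1$, and likewise $XZ^{-1}$ commutes with $T_2$. Both are then diagonal in that basis, so they commute. But they are invertible and anticommute, a contradiction.
\end{IEEEproof}

\section{Optimality}\label{sec:opt}

\begin{theorem}\label{thm:low}
Consider a code of size $N\ge2$ and any rank $\kappa$ which has NVD or comes from a division algebra.
\begin{enumerate}
\item $c\ge\kappa-3N/2$, and $c\ge\kappa-N$ if $N$ is odd.
\item $w\ge\kappa-2N$.
\item If $N$ is odd, then $w\ge\kappa-N-N/\beta$, where $\beta=2$ for an NVD code and $\beta=p$ for a code from a division algebra.
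\end{enumerate}
\end{theorem}

We use twice the following consequence of $(N-x)(N-y)\ge0$:
\begin{equation}\label{eq:sum}
x,y\le N\quad\Longrightarrow\quad x+y\le N+xy/N .
\end{equation}

\begin{IEEEproof}[Proof of 1)]
Follow an optimal recursion for $c(\Bc)$. At each partition, continue into a group of largest size and set the other groups aside. We end in a group which is searched exhaustively; let $Z$ be one of its elements. If $s$ is the total size of the groups set aside, then $c\ge\kappa-s$.

The groups set aside are orthogonal to each other and to $Z$. Each is also orthogonal to a group at least as large, so each has size at most $N$ by part 1) of Corollary \ref{cor:ineq}. If $N$ is odd, Lemma \ref{lem:basic} shows that there is at most one such group, so $s\le N$.

In general, suppose that $s>3N/2$. Every group set aside then has size less than $2s/3$. Some union of them has size between $s/3$ and $2s/3$: take a single group of size at least $s/3$ if there is one, and otherwise add groups until $s/3$ is reached. Apply part 2) of Corollary \ref{cor:ineq} to this union, the union of the others, and $\{Z\}$. We get $2s^2/9\le N^2/2$, contradicting $s>3N/2$.
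\end{IEEEproof}

\begin{IEEEproof}[Proof of 2)]
Given a junction tree, we find a bag which omits at most $2N$ matrices, starting with the usual separator argument for trees. Removing an edge leaves two subtrees. To each, assign the set of matrices which occur only in its bags. The two sets are orthogonal, so one of them has size at most $N$. Direct the edge away from a subtree whose set has size at most $N$.

Some node $t$ has no outgoing edge. Each matrix outside $\Omega_t$ occurs in just one branch at $t$. Hence $\Bc\setminus\Omega_t$ is a disjoint union of pairwise orthogonal groups of size at most $N$.

While there are four or more groups, merge the two smallest. Their union is no larger than the union of the others, so it still has size at most $N$. If at most two groups remain, we are done. Otherwise three remain, of sizes $x\ge y\ge z$. Corollary \ref{cor:ineq} and (\ref{eq:sum}) give $x+y\le3N/2$ and $z\le N/2$.
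\end{IEEEproof}

\begin{IEEEproof}[Proof of 3)]
Contracting edges, we may assume that no bag is contained in an adjacent one. Then both sets assigned to any edge are nonempty. As $N$ is odd, there are no three pairwise orthogonal groups. So the tree is a path, with bags $\Omega_1,\dots,\Omega_h$.

Let $\Gamma_j$ be the set of matrices occurring only in $\Omega_1,\dots,\Omega_j$, and let $\Delta_j$ be the set of those occurring only in $\Omega_{j+1},\dots,\Omega_h$. Then $\Gamma_0=\Delta_h=\emptyset$, $\Gamma_j\perp\Delta_j$, and $\Bc\setminus\Omega_j=\Gamma_{j-1}\cup\Delta_j$.

For $1\le j<h$, call $j$ \emph{light} if $(\Gamma_j,\Delta_j)$ has a joint constituent $U\otimes V$ with $\dim U\le\dim V$. Declare $h$ not light, and let $j$ be the first index which is not light. By (\ref{eq:ratio}), $|\Gamma_{j-1}|\le N$ and $|\Delta_j|\le N$. If $j=1$ or $j=h$, one of these sets is empty and we are done. Otherwise, by (\ref{eq:sum}), it suffices to prove
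\begin{equation}\label{eq:beta}
|\Gamma_{j-1}||\Delta_j|\le N^2/\beta .
\end{equation}

Note first that if a constituent of a group, of dimension $d$, becomes reducible over the algebra of a smaller group, then it has a composition factor of dimension at most $d/\beta$. This is clear for $\beta=2$. For a code from a division algebra, Lemma \ref{lem:div} shows that all the factors have equal dimension and that $d$ divides $N$, so there are at least $p$ factors.

Take a joint constituent $U\otimes V$ of $(\Gamma_{j-1},\Delta_{j-1})$ with dimensions $u\le v$.

\noindent{\bf Case 1: $V$ is reducible over $\Rc(\Delta_j)$.} Let $V_0$ be a factor of dimension $v_0\le v/\beta$. Then $U\otimes V_0$ is a joint constituent of $(\Gamma_{j-1},\Delta_j)$. Applying (\ref{eq:ratio}) to $U\otimes V$ and $U\otimes V_0$ gives $|\Gamma_{j-1}|\le Nu/v$ and $|\Delta_j|\le Nv_0/u$. This proves (\ref{eq:beta}).

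\noindent{\bf Case 2: $V$ is simple over $\Rc(\Delta_j)$.} Now $U\otimes V$ is a joint constituent of $(\Gamma_{j-1},\Delta_j)$. By the Jordan--H\"older theorem it occurs in a joint constituent $U'\otimes V$ of $(\Gamma_j,\Delta_j)$, where $U$ is a factor of $U'$ over $\Rc(\Gamma_{j-1})$. As $j$ is not light, $u'=\dim U'>v\ge u$. So $U'$ is reducible over $\Rc(\Gamma_{j-1})$, and has a factor $U_0$ of dimension $u_0\le u'/\beta$. Applying (\ref{eq:ratio}) to $U_0\otimes V$ and $U'\otimes V$ gives $|\Gamma_{j-1}|\le Nu_0/v$ and $|\Delta_j|\le Nv/u'$. This again proves (\ref{eq:beta}).
\end{IEEEproof}

Theorems \ref{thm:con} and \ref{thm:low} together establish (\ref{eq:table}). With Remark \ref{rem:iter}, we obtain the following for the channel studied in \cite{MO}.

\begin{corollary}
For $n\ge2$ there is a full-rate iterated NVD code for $2n$ transmit and $n$ receive antennas with $w=4n^2-4n$ and $c=4n^2-3n$. Both values are the least possible among full-rate $2n\times2n$ codes for this channel that have NVD or come from a division algebra.
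\end{corollary}

\begin{remark}
Srinath and Rajan \cite{SR} asked whether a full-rate, fully diverse $4\times2$ code can be two-group decodable with complexity $O(|S|^8)$. By part 1) of Corollary \ref{cor:ineq}, no such code has NVD. Theorem \ref{thm:con} reaches that complexity with NVD by a different decoder. Theorem \ref{thm:low} also shows that those square codes of \cite{NR2} with $c<\kappa-3N/2$ do not have NVD.
\end{remark}

\section{Examples of Code Constructions}\label{sec:ex}

\subsection{An Iterated MIDO Code of Complexity $O(|S|^8)$}

The algebra of the iterated Silver code of \cite{MO}, with $\theta=-17$, already contains an optimal code. Let $F=\Q(\sqrt{-7})$, and let $\sigma$ be the automorphism $i\mapsto-i$ of $F(i)/F$. The quaternion algebra $(-1,-1)_F$ has $F$-basis
\[
P_1=I,\qquad P_2=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\qquad P_3=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad P_4=P_2P_3 ,
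\]
and $\sigma$ acts on it as conjugation by $P_3$. Use the scaled form of (\ref{eq:alpha}),
\[
\tilde\alpha(x,y)=\begin{bmatrix}x&-\sqrt{17}\,\sigma(y)\\ \sqrt{17}\,y&\sigma(x)\end{bmatrix},
\]
and set $E_a=\tilde\alpha(P_a,0)$, $\Lambda_1=I$, $\Lambda_2=\tilde\alpha(0,P_3)$ and $\omega=\sqrt{-7}$. The $E_a$ are pairwise orthogonal. The matrix $\Lambda_2$ is Hermitian, commutes with them, and has square $17I$.

The $16$ matrices of Lemma \ref{lem:eight} thus form a $\Q$-basis of the quaternion algebra $(-1,-1)$ over $F(\sqrt{17})$. This field embeds in $\Q_2$, since $-7\equiv17\equiv1\pmod 8$, so the algebra is division. Determinants of integer combinations are algebraic integers in $F$, so the code has NVD. Therefore $w=8$ and $c=10$. In particular, the exponent $10$ of \cite{MO} is the best that a conditional decoder can achieve.

\subsection{Six Transmit Antennas}

In Section \ref{sec:con} take $\ell=7$, $q=5$ and $\tau:\zeta_7\mapsto\zeta_7^3$. Then $K=\Q(\zeta_7,i)$ and $\gamma=-5$. We may use $\delta=\sqrt{-7}$ and $\{\nu_j\}=\{1,\ \zeta_7+\zeta_7^{-1},\ \zeta_7^2+\zeta_7^{-2}\}$. The core alone is a full-rate $6\times2$ NVD code with $w=12$. Adding a $\Q$-basis of $\lambda(fK)$ gives a full-rate $6\times3$ NVD code with $w=24$.

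\subsection{Full Diversity Alone Does Not Give the Bound}

Let $N=2n$. Let $\mathcal V_1$ consist of the matrices $\diag(A,itI_n)$ and $\mathcal V_2$ of the matrices $\diag(itI_n,A)$, with $A$ Hermitian of size $n$ and $t$ real. High-rate group decodable designs of this kind are known; see \cite{NR2}. The two spaces are orthogonal and have dimension $n^2+1$.

Choose a basis of each. For a fixed nonzero integer vector, the determinant of the codeword is a nonzero polynomial in the chosen matrices. So almost every choice gives a fully diverse code. It has $\kappa-c\ge n^2+1$, which exceeds $2N$ when $n\ge4$. Hence the hypothesis of Theorem \ref{thm:low} cannot be weakened to full diversity.

\section{Conclusion and Future Work}

We determined the least conditional and junction tree exponents of square codes from division algebras, for all sizes and all rates of at least two complex symbols per channel use. For an even number of transmit antennas, iterated codes attain them, and no NVD code does better.

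Three questions remain. For odd $N\ge5$, the least value of $w$ among all NVD codes lies between $\kappa-3N/2$ and $\kappa-N-N/p$, and we have not determined it. Nor have we determined the least $w$ for $\kappa<4N$. Finally, our codes are not optimized for shaping or coding gain, and it would be useful to know how large a coding gain is compatible with $w=\kappa-2N$.

\end{document}
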